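# A one-page proof that welfare-optimal sparse coarse correlated equilibria are NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostides, Kalavasis and Sandholm proved that, in an $n\times n$ game, it is NP-hard to find a near-optimal coarse correlated equilibrium that is a mixture of $n^{1-\epsilon}$ product distributions. Their proof combines the $n^{1-\epsilon}$-inapproximability of maximum clique with several pages of stability estimates. We give a one-page proof by a direct reduction from Set Splitting. It uses only averaging and counting, and needs no hardness of approximation. It covers every sparsity from $1$ to $n/3$.

## 1. Background and result

An $n\times n$ game $\mathcal G$ is a pair of rational payoff matrices $(R,C)$. It is *symmetric* if $C(a,b)=R(b,a)$. The *welfare* of an action pair $(a,b)$ is $R(a,b)+C(a,b)$, and the welfare of a distribution $\mu$ on pairs is the expectation of this quantity.

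The distribution $\mu$ is a *$\delta$-coarse correlated equilibrium* ($\delta$-CCE) if, for $(a,b)\sim\mu$ and every action $d$,

$$\mathbb E\,R(d,b)\le \mathbb E\,R(a,b)+\delta\qquad\text{and}\qquad \mathbb E\,C(a,d)\le \mathbb E\,C(a,b)+\delta .$$

A CCE is a $0$-CCE. We call $\mu$ *$T$-sparse* if

$$\mu(a,b)=\sum_{t=1}^T\alpha_t\,x_t(a)\,y_t(b)$$

for probability vectors $\alpha,x_t,y_t$. It is *uniform* $T$-sparse if, moreover, every $\alpha_t$ equals $1/T$. The average play over $T$ rounds of no-regret learning has this form.

The problem $\mathrm{OptimalSparseCCE}(\mathcal G,T,\delta,\delta')$ asks for a $T$-sparse $\delta$-CCE of welfare at least $\mathrm{OPT}-\delta'$. Here $\mathrm{OPT}$ is the largest welfare of a $T$-sparse CCE.

### Previous results

For $T=1$ the problem concerns optimal Nash equilibria, which Gilboa and Zemel [GZ] showed to be NP-hard to compute; see also Conitzer and Sandholm [CS]. For $T=n$ it is a linear program, because every distribution is $n$-sparse. The best previous NP-hardness result in between is the following.

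> **Theorem** (Anagnostides, Kalavasis and Sandholm [AKS1, Theorem 1.1]). $\mathrm{OptimalSparseCCE}(\mathcal G,n^{1-\epsilon},n^{-c},n^{-c})$ is NP-hard for every constant $\epsilon>0$ and some constant $c$.

As usual, $n^{1-\epsilon}$ is rounded down, and $\epsilon\le1$ so that the sparsity is at least $1$. Under quasipolynomial reductions, [AKS1] also reaches sparsity $n/2^{(\log n)^{1-\gamma}}$ for some $\gamma>0$.

Their proof extracts a $2T$-approximate maximum clique from a near-optimal $T$-sparse CCE. This takes four lemmas and an auxiliary claim, including a renormalization of the equilibrium and an $\ell_2$ stability analysis. It then invokes Zuckerman's theorem [Z] that maximum clique is NP-hard to approximate within $n^{1-\epsilon}$, which rests on the PCP theorem.

I know of no other proof. The companion paper [AKS2] adapts the same approach to prove sum-of-squares lower bounds for sparse correlated equilibria. Chen, Daskalakis, Farina, Golowich and Platanos [CDFGP] give PPAD-hardness results and algorithms for sparse equilibria without a welfare objective.

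### What is new

**Theorem 1.** *Let $T(n)$ be a polynomial-time computable integer with $1\le T(n)\le n/3$ for all large $n$. Then $\mathrm{OptimalSparseCCE}(\mathcal G,T(n),n^{-13},n^{-13})$ is NP-hard, even for symmetric $n\times n$ games with payoffs in $[-1,1]$.*

Taking $T(n)=\lfloor n^{1-\epsilon}\rfloor$ gives the theorem of [AKS1], with $c=13$ for every $\epsilon$.

The main contribution is the proof, all of which is in Section 2. In [AKS1], the $T$ product distributions share a clique among themselves. This loses a factor of $T$, which the inapproximability of clique has to absorb. We instead force the mixture to *spend* $T-1$ of its products on dummy actions. The one remaining product must then solve an NP-complete problem exactly, so no gap is needed.

Two ingredients are borrowed. Actions that are never played, but constrain the opponent, go back to [GZ], and our "tests" are modelled on the clause actions of [CS]. The fact that each dummy action needs its own product is the familiar fooling-set bound for rectangle covers (see [KN]).

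Section 3 adds two short by-products. They are not needed for Theorem 1.

## 2. The proof

An instance of **Set Splitting** is a set $V$ of $k\ge1$ elements and a family $\mathcal F$ of $m\ge 1$ subsets of $V$. It is *splittable* if there are disjoint sets $X,Y\subseteq V$ that both meet every member of $\mathcal F$.

Deciding this is NP-complete [L; GJ, problem SP4]. (To reduce from SAT, let $V$ consist of the literals and one more element $\bot$. Take the set $\{z,\neg z\}$ for each variable $z$, and the set $K\cup\{\bot\}$ for each clause $K$. A side that avoids $\bot$ is a satisfying assignment.) We use no other external result.

### The game

Let $T\ge1$ and $n\ge k+m+2T$, so that $n\ge 4$. Put

$$\theta=n^{-2},\qquad \delta=n^{-13}.$$

Both players have the same actions, of two kinds.

- The **moves** are the elements of $V$ and $T-1$ new symbols, called *tokens*.
- The **tests** are sets of moves: the members of $\mathcal F$, and the singleton $\{s\}$ for each token $s$. Add copies of any one test until there are exactly $n$ actions.

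A pair of actions is **good** if it consists of two different elements of $V$, or of the same token twice. Every other pair is **bad**. Define $C(a,b)=R(b,a)$ and

$$
R(a,b)=\begin{cases}
\;0&\text{if }(a,b)\text{ is good},\\
\;\theta&\text{if }a\text{ is a test and }b\text{ is a move not in }a,\\
-1&\text{otherwise.}
\end{cases}
$$

Good pairs have welfare $0$. At a bad pair at least one player receives $-1$, so the welfare is at most $\theta-1\le-\tfrac12$.

**Lemma 2.**

*(a) If the instance is splittable, the game has a uniform $T$-sparse CCE of welfare $0$.*

*(b) If the game has a $T$-sparse $\delta$-CCE of welfare at least $-\delta$, the instance is splittable.*

**Proof of (a).** Let $X,Y$ split the instance. Give weight $1/T$ to the uniform distribution on $X\times Y$, and weight $1/T$ to the pair $(s,s)$ for each token $s$. Only good pairs occur, so both players receive $0$.

Deviating to a move earns at most $0$. For each test $D$, the opponent's action lies in $D$ with probability $p\ge 1/(Tk)\ge\theta$. So deviating to $D$ earns at most $\theta-p\le0$. ∎

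**Proof of (b).** Let $\mu(a,b)=\sum_t\alpha_t x_t(a)y_t(b)$ be such a distribution. Since its welfare is at least $-\delta$,

$$\mu(\text{bad pairs})\le2\delta. \tag{1}$$

*Step 1: each player's action lies in each test with probability at least $n^{-3}$.*

By (1), each player receives at most $2\delta\theta\le\delta$, so no deviation earns more than $2\delta$. Fix a player and a test $D$, and let $p$ be the probability that the opponent plays a move in $D$. Deviating to $D$ earns $\theta$ unless the opponent plays a move in $D$ or plays a test, in which case it earns $-1$. By (1), that exception has probability at most $p+2\delta$. Hence $\theta-2(p+2\delta)\le2\delta$, which gives

$$p\ge\theta/2-3\delta\ge n^{-3}.$$

*Step 2: round each product to a rectangle of good pairs.*

Call $(a,b)$ *$t$-heavy* if $\alpha_tx_t(a)y_t(b)\ge n^{-6}$. Let $X_t$ and $Y_t$ be the sets of first and second coordinates of the $t$-heavy pairs. Each probability in Step 1 is a sum of at most $Tn^2\le n^3$ terms $\alpha_tx_t(a)y_t(b)$, so one of those terms is at least $n^{-6}$. Thus

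$$\text{every test meets some }X_t\text{ and some }Y_{t'}. \tag{2}$$

If $a\in X_t$ and $b\in Y_t$, then $\alpha_tx_t(a)\ge n^{-6}$ and $y_t(b)\ge n^{-6}$. So $\mu(a,b)\ge n^{-12}>2\delta$, and (1) shows that

$$\text{every pair in }X_t\times Y_t\text{ is good}. \tag{3}$$

*Step 3: count the rectangles.*

By (2), each token $s$ lies in some $X_t$. The corresponding $Y_t$ is then nonempty. The only good pair involving $s$ is $(s,s)$, so (3) forces $Y_t=\{s\}$, and then $X_t=\{s\}$. The tokens therefore use up $T-1$ of the $T$ indices.

Let $r$ be the remaining index. Members of $\mathcal F$ contain no tokens, so by (2) each of them meets both $X_r\cap V$ and $Y_r\cap V$. These two sets are disjoint by (3), because $(v,v)$ is bad for every $v\in V$. So they split the instance. ∎

**Proof of Theorem 1.** Suppose that $1\le T(n)\le n/3$ for all $n\ge n_0$. Given an instance of Set Splitting, take $n=\max\{n_0,\,3(k+m)\}$ and $T=T(n)$. Then $n\ge k+m+2T$, and the game above can be built in polynomial time.

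Let $\mu$ be any solution of $\mathrm{OptimalSparseCCE}(\mathcal G,T,\delta,\delta)$. If the instance is splittable, then $\mathrm{OPT}\ge0$ by (a), so $\mu$ has welfare at least $-\delta$. If it is not, then $\mu$ has welfare less than $-\delta$ by (b). The welfare of $\mu$ therefore decides Set Splitting. ∎

Part (a) produces uniform weights, while part (b) allows arbitrary weights. So the same proof also gives hardness when the problem is restricted to uniform mixtures.

## 3. Two by-products

### Sparsity almost $n$

The tests for the tokens take up as many actions as the tokens themselves. If we give up symmetry, the tokens can test one another. This brings the hardness to within an additive $n^\eta$ of the easy case $T=n$.

**Proposition 3.** *Fix $\eta>0$. Let $T(n)$ be a polynomial-time computable integer with $1\le T(n)\le n-n^\eta$ for all large $n$. Then $\mathrm{OptimalSparseCCE}(\mathcal G,T(n),n^{-19},n^{-19})$ is NP-hard for games with payoffs in $[-1,1]$.*

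**Proof.** Number the tokens $s_1,\dots,s_{T-1}$, and omit the tests $\{s_i\}$ with $i\ge2$. The construction now fits into $n$ actions whenever $n\ge\max\{4,\,k+m+T\}$. This holds for $T=T(n)$ and all large $n\ge(k+m)^{1/\eta}$.

For each $i\le T-2$ and each move $a\notin\{s_i,s_{i+1}\}$, raise $C(a,s_i)$ from $-1$ to $\theta$. Since $R(a,s_i)=-1$, bad pairs still have welfare at most $-\tfrac12$. Put $\delta=n^{-19}$.

Lemma 2(a) still holds, because each modified deviation earns at most $\theta-1/T\le0$.

For Lemma 2(b), inequality (1) is unchanged, and so is Step 1 for the remaining tests. In particular, the row action $a$ lies in $V$ with probability at least $n^{-3}$. The column player's deviation to $s_i$ therefore gives

$$\theta n^{-3}-\Pr[a=s_{i+1}]-2\delta\le2\delta .$$

So the row player plays every token with probability at least $n^{-6}$.

Now run Step 2 with heaviness threshold $n^{-9}$. It yields (3), it yields (2) for the members of $\mathcal F$, and it places every token in some $X_t$. Step 3 uses nothing more. ∎

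### Inapproximability with arbitrary weights

It is shown in [AKS1, §3.3] that the best welfare of a *uniform* $T$-sparse exact CCE is NP-hard to approximate within any positive ratio. Hardness is also shown there for the payoff of one player and for the smaller of the two payoffs. The extension to arbitrary weights is left open in [AKS1, §5]. For these three objectives, it follows from the next proposition. We do not extend the accompanying statement in [AKS1] about uniqueness of the equilibrium.

**Proposition 4.** *Given a Set Splitting instance, integers $T\ge1$ and $n\ge k+m+2T$, and a rational $\rho\in(0,1)$, one can construct a symmetric $(n+1)\times(n+1)$ game with nonnegative payoffs such that:*

- *if the instance is splittable, some uniform $T$-sparse CCE pays each player $1$;*
- *otherwise, every $T$-sparse CCE pays each player less than $2\rho$.*

*The construction takes time polynomial in $n$ and the bit length of $\rho$.*

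**Proof.** Add an action $O$ to the game of Section 2. Set $R(O,b)=0$ for all $b$ and $R(a,O)=-\rho\delta$ for $a\ne O$, and keep the game symmetric.

Each player can secure $0$ by playing $O$, so every CCE has nonnegative welfare. The good pairs and $(O,O)$ have welfare $0$, and all other pairs have negative welfare. Hence every CCE has the form

$$\mu=\lambda\nu+(1-\lambda)\,\mathbf 1_{(O,O)},$$

where $\lambda\in[0,1]$ and $\nu$ is a distribution on good pairs. If the instance is splittable, the distribution of Lemma 2(a) is still a CCE, and it has $\lambda=1$.

Conversely, suppose that $\mu$ is a $T$-sparse CCE with $\lambda\ge\rho$. Then $\nu$ is $T$-sparse, since it is $\mu$ conditioned on a product set. For each old action $d$, the equilibrium condition reads

$$\lambda\,\mathbb E_\nu R(d,b)-(1-\lambda)\rho\delta\le0,$$

so $\mathbb E_\nu R(d,b)\le\delta$. The same holds for the column player. Thus $\nu$ is a $\delta$-CCE of the old game with welfare $0$, and the instance is splittable by Lemma 2(b).

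Finally, add to each player's payoff a bonus of $\rho$ if the opponent plays $O$, and of $1$ otherwise. This makes all payoffs nonnegative. The bonus depends only on the opponent's action, so the set of CCEs does not change. Each player now receives $\lambda+(1-\lambda)\rho$, which equals $1$ when $\lambda=1$ and is less than $2\rho$ when $\lambda<\rho$. ∎

## References

[AKS1] I. Anagnostides, A. Kalavasis and T. Sandholm. Barriers to welfare maximization with no-regret learning. arXiv:2411.01720, 2024.

[AKS2] I. Anagnostides, A. Kalavasis and T. Sandholm. Computational lower bounds for regret minimization in normal-form games. arXiv:2411.01721, 2024.

[CDFGP] F. Chen, C. Daskalakis, G. Farina, N. Golowich and C. Platanos. On the computation of sparse equilibria in normal-form games. arXiv:2612.12219, 2026.

[CS] V. Conitzer and T. Sandholm. New complexity results about Nash equilibria. *Games and Economic Behavior* 63 (2008), 621–641.

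[GJ] M. R. Garey and D. S. Johnson. *Computers and Intractability.* W. H. Freeman, 1979.

[GZ] I. Gilboa and E. Zemel. Nash and correlated equilibria: some complexity considerations. *Games and Economic Behavior* 1 (1989), 80–93.

[KN] E. Kushilevitz and N. Nisan. *Communication Complexity.* Cambridge University Press, 1997.

[L] L. Lovász. Coverings and colorings of hypergraphs. *Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing* (1973), 3–12.

[Z] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3 (2007), 103–128.
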